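\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\newcommand{\dz}{\,\underline{dz}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1.}\ }{\hfill Q.E.D.\par\medskip}

\title{\bf A Short Proof of the Commutativity of\\
the Integrals of Motion for\\
the Deformed $W$-Algebra $W_{q,t}(\widehat{sl_N})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kojima and Shiraishi that the local
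and nonlocal integrals of motion for $W_{q,t}(\widehat{sl_N})$ commute.
Each of them commutes with the first local integral $\I_1$, by Cauchy's theorem
in one variable. A triangularity argument shows that $\I_1$ has simple spectrum
for generic parameters, and all the other commutation relations follow.
\end{abstract}

\section{Introduction}

Feigin, Kojima, Shiraishi and Watanabe \cite{FKSW1,FKSW2} introduced elliptic
deformations of the integrals of motion of conformal field theory \cite{BLZ,BHK}.
The local integrals $\I_n,\I_n^*$ are $n$-fold integrals of the deformed
$W$-current. The nonlocal integrals $\G_n,\G_n^*$ are $Nn$-fold integrals of
screening currents. The main results of Kojima and Shiraishi \cite{KS} are
\begin{gather}
[\I_m,\I_n]=[\I_m^*,\I_n^*]=0,\label{R1}\\
[\G_m,\G_n]=[\G_m^*,\G_n^*]=[\G_m,\G_n^*]=0,\label{R2}\\
[\I_m,\G_n]=[\I_m^*,\G_n]=[\I_m,\G_n^*]=[\I_m^*,\G_n^*]=0.\label{R3}
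\end{gather}

We first recall the known proofs. In \cite{KS}, (\ref{R1}) rests on an expansion
of $\I_n$ over set partitions and on a theta identity from the Feigin--Odesskii
algebra \cite{FO}. The first two relations in (\ref{R2}) are reduced to a theta
identity in $N(m+n)$ variables. The proof of (\ref{R3}) uses the
Dynkin-automorphism invariance of $\I_n$, which takes another long calculation.
According to \cite{JK1}, the original argument for the nonlocal integrals
contained mistakes, and these were corrected by Feigin, Jimbo and Mukhin
\cite{FJM3}. The same authors \cite{FJM1} used shuffle algebras \cite{FT} to
identify both families with transfer matrices of quantum toroidal algebras.
This derives (\ref{R1}) and (\ref{R2}) from the universal $R$-matrix, while
(\ref{R3}) becomes a duality, which is proved by computation in \cite{FJM2}.
For other types, see \cite{FJMV,JK2}.

Our aim is to prove (\ref{R1})--(\ref{R3}) together, starting from the free
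fields. There are three steps.
\begin{enumerate}
\item $[\I_1,\I_n]=0$, because the residues of an elliptic function of one
variable add up to zero. We integrate the $N$ terms of the $W$-current over $N$
different circles. All operator products then converge on the contour, and no
fused currents appear.
\item $[\I_1,\G_n]=0$, because the commutator of $\I_1$ with a screening current
is a total difference.
\item $\I_1$ has simple spectrum for generic parameters and momentum, because
its first-order term in a classical limit is a triangular matrix.
\end{enumerate}
Two operators which commute with an operator of simple spectrum commute with each
other, so these steps suffice. The starred operators are obtained by the
substitution $r\to1-r$.

Several of the ideas are borrowed. Controlling a family of operators through the
distinct eigenvalues of its first member is familiar from Macdonald's theory
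\cite[Ch.~VI]{M} and its extension to $N$ bosons \cite{AFHKSY}.
The closest precedent in the present setting is \cite{FJM1}, which observes that
for $N=2$ the commutativity of the two families of transfer matrices can be
checked on their simplest Taylor coefficients. There each family is already
commutative by the Yang--Baxter equation; here that too is deduced from $\I_1$.
The symmetrization in step 1 is that of \cite{FKSW1,KS}, and the identity used
there is the first case of those in \cite{R,FO}.
Step 2 is the usual screening argument \cite{AKOS,FF}, which \cite{KS} treats as
a preliminary case. The cyclic form of the currents reflects a quasi-periodicity
noted in \cite{FJM2}. Our contribution is the reduction of the whole theorem to
$\I_1$, together with the contour in step 1 and the elementary proof of step 3.
No result of the papers above is used in the proofs.

Section 2 sets up the free fields. Sections 3 and 4 treat the local and the
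nonlocal integrals. Both use the simplicity of the spectrum, which is proved
independently in Section 5. Appendix A contains the normal orderings, and
Appendix B shows that the analytic continuations in the definitions exist.

\section{The Deformed $W$-Algebra $W_{q,t}(\widehat{sl_N})$}

Let $N\geqq2$. The parameters are $x,r,s$, and we put $r^*=r-1$, $z=x^{2u}$ and
\begin{equation}
q_1=x^{2r},\quad q_2=x^{-2},\quad q_3=x^{-2r^*},\quad d=x^{2s/N},\quad p=d^N ,
\end{equation}
so that $q_1q_2q_3=1$. In \cite{KS} one has $0<x<1$. We allow $\log x$ to be any
nonzero complex number, with $x^c=e^{c\log x}$.
We call $(x,r,s)$ {\it generic} if $q_1,q_3,d$ are multiplicatively independent.
The symbol $\underline{dz}$ is the product of $dz/(2\pi\ii z)$ over all
integration variables.

Let $(z;q)_\infty=\prod_{l\geqq0}(1-q^lz)$ and
$\theta_q(z)=(z;q)_\infty(q/z;q)_\infty$. Then
$\theta_q(qz)=\theta_q(1/z)=-\theta_q(z)/z$. For $|x^{2\rho}|<1$ put
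$[u]_\rho=x^{u^2/\rho-u}\theta_{x^{2\rho}}(x^{2u})$.
With $\omega=-\pi\ii/\log x$, the shift $u\to u+\omega$ sends $z$ to
$e^{-2\pi\ii}z$, and
\begin{equation}\label{quasi}
[u+\rho]_\rho=[-u]_\rho=-[u]_\rho,\qquad
[u+\omega]_\rho=-e^{-\frac{2\pi\ii}{\rho}(u+\frac\omega2)}[u]_\rho .
\end{equation}

\subsection{Free Field Realization}

We use oscillators $\lambda^j_m$ $(j\in\Z/N\Z,\ m\neq0)$. Their only nonzero
commutators are, for $m>0$,
\begin{equation}\label{heis}
[\lambda^i_m,\lambda^j_{-m}]=-\frac{(1-q_1^m)(1-q_3^m)}{m}
\left(\delta_{i,j}+\frac{1-q_2^m}{1-p^m}\,d^{\,m\langle j-i\rangle}\right),
\end{equation}
where $\langle k\rangle\in\{1,\dots,N\}$ is the residue of $k$ modulo $N$.
Let $\epsilon_j$ be the standard basis of $\C^N$ and
$\alpha_j=\epsilon_j-\epsilon_{j+1}$ $(j\in\Z/N\Z)$.
For a momentum $\mu\in\C^N$ with $\sum_j\mu_j=0$, the Fock space is
\[
\F_\mu=\C[\lambda^j_{-m}\mid j\in\Z/N\Z,\ m>0]\,|\mu\rangle,\qquad
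\deg\lambda^j_{-m}=m .
\]
The operator $\hat\mu_j$ acts on $\F_\mu$ as $\mu_j$. The operator $S_\gamma$
commutes with the oscillators and sends $|\mu\rangle$ to $|\mu+\gamma\rangle$.
Matrix elements are always taken in the monomial basis, and are regarded as
functions of $(x,r,s,\mu)$.

In the notation of \cite{KS},
\[
\lambda^j_m=d^{-jm}\,\frac{x^{rm}-x^{-rm}}{m}\,\beta^j_m,\qquad
\hat\mu_j=\sqrt{rr^*}P_{\bar\epsilon_j}\qquad(1\leqq j\leqq N),
\]
with $\sqrt{r^*/r}=\sqrt{rr^*}/r$ and $\sqrt{r/r^*}=\sqrt{rr^*}/r^*$.
The spaces $\F_{l,k}$ of \cite{KS} are the $\F_\mu$ with $\mu=rl-r^*k$.
For our proof it is important to let $\mu$ vary freely.

\subsection{The $W$-Current}

\begin{df}
For $j\in\Z/N\Z$ put
\begin{equation}
L_j(z)=x^{-2\hat\mu_j}\no{\exp\Big(\sum_{m\neq0}\lambda^j_mz^{-m}\Big)} .
\end{equation}
For $1\leqq j\leqq N$ put $\Lambda_j(z)=L_j(d^{-j}z)$. The $W$-current and its
zero mode are
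\begin{equation}
T_1(z)=\sum_{j=1}^N\Lambda_j(z),\qquad
\I_1=\oint T_1(z)\dz=\sum_{j=1}^N\oint L_j(z)\dz .
\end{equation}
\end{df}

The operator $\I_1$ preserves each of the finite-dimensional homogeneous
components of $\F_\mu$.

\subsection{Screening Currents}

\begin{df}
For $j\in\Z/N\Z$ put
\begin{equation}\label{defF}
F_j(z)=S_{r^*\alpha_j}\,z^{((\alpha_j,\hat\mu)+r^*)/r}
\no{\exp\Big(\sum_{m\neq0}f^j_mz^{-m}\Big)},\qquad
f^j_m=\frac{\lambda^j_m-d^m\lambda^{j+1}_m}{x^{rm}-x^{-rm}} .
\end{equation}
The current $E_j(z)$ is obtained from $F_j(z)$ by the substitution $r\to1-r$.
\end{df}

Here $z^c$ means $x^{2uc}$. These are the currents of \cite{KS}, except that we
have dropped $z$-independent powers of $x$. On each Fock space this only
multiplies an integral of motion by a nonzero scalar.
The substitution $r\to1-r$ exchanges $q_1$ and $q_3$, so it leaves
(\ref{heis}), $L_j(z)$ and $\I_1$ unchanged.

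\begin{prop}\label{prop:screen}
Put $A_j(z)=(1-q_3)\no{F_j(z)L_j(x^{-r}z)}$. For every $j\in\Z/N\Z$,
\begin{equation}
[F_j(z),\I_1]=A_j(z)-A_j(x^{2r}z).
\end{equation}
\end{prop}

\begin{pf}
By Appendix A, $F_j(z)$ commutes with $L_k(w)$ unless $k=j,j+1$. In these two
cases the two orderings are the two expansions of one rational function, which
has a simple pole at $w=x^{-r}z$ and at $w=x^rz/d$ respectively. Hence
\[
[F_j(z),\I_1]=(1-q_3)\no{F_j(z)L_j(x^{-r}z)}
+(1-q_3^{-1})\no{F_j(z)L_{j+1}(x^rz/d)} .
\]
By (\ref{defF}) we have $x^{-rm}f^j_m+\lambda^j_m=x^{rm}f^j_m+d^m\lambda^{j+1}_m$.
Comparing the zero modes as well, we get
$\no{F_j(z)L_{j+1}(x^rz/d)}=q_3\no{F_j(x^{2r}z)L_j(x^rz)}$.
So the second term is $-A_j(x^{2r}z)$.
\end{pf}

\section{Local Integrals of Motion}

\subsection{Local Integrals of Motion for $W_{q,t}(\widehat{sl_N})$}

Up to a constant factor, the kernel of \cite{KS} is
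\begin{equation}\label{defh}
h(y)=\frac{\theta_p(y)\,\theta_p(q_1y)}{\theta_p(y/q_2)\,\theta_p(y/q_3)},
\qquad\text{and it satisfies}\qquad h(py)=h\Big(\frac1{q_1y}\Big)=h(y).
\end{equation}
We work in the domain
\begin{equation}\label{domI}
|q_1|<1,\qquad|q_3|<1,\qquad|q_2d|<1 .
\end{equation}
For $0<x<1$ this means $0<{\rm Re}\,r<1$ and ${\rm Re}\,s>N$.
Let $\Gamma$ be the union of the disjoint circles
$\Gamma_j=\{|z|=|d|^j\}$, $1\leqq j\leqq N$, and put
\[
\Lambda(z)=\Lambda_j(z)\qquad\text{for }z\in\Gamma_j .
\]

\begin{df}
In the domain (\ref{domI}) we put
\begin{equation}\label{defI}
\I_n=\int_{\Gamma^n}\mathcal O_n\dz,\qquad
\mathcal O_n(z_1,\dots,z_n)=\prod_{j<k}h(z_k/z_j)\,\Lambda(z_1)\cdots\Lambda(z_n).
\end{equation}
We extend $\I_n$ to $|p|<1$ by analytic continuation (Appendix B).
The operator $\I_n^*$ is obtained from $\I_n$ by $r\to1-r$.
\end{df}

These operators preserve the degree, since the kernel depends only on ratios of
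the variables. We check in Section 3.2 that they are the operators of \cite{KS}.

\begin{thm}\label{thm:local}
For generic $(x,r,s)$ with $|p|<1$, we have on every $\F_\mu$
\[
[\I_m,\I_n]=[\I_m^*,\I_n^*]=[\I_m,\I_n^*]=0\qquad(m,n\geqq1).
\]
\end{thm}

\subsection{The Integrand}

\begin{prop}\label{prop:O}
Assume (\ref{domI}).

\noindent{\rm(1)} The series giving the matrix elements of
$\Lambda(z_1)\cdots\Lambda(z_n)$ converge absolutely and uniformly on $\Gamma^n$.

\noindent{\rm(2)} For $z,w\in\Gamma$, the value $h(w/z)$ is finite, and it
vanishes only for $z=w$.

\noindent{\rm(3)} $\mathcal O_n$ is a symmetric function on $\Gamma^n$.
\end{prop}

\begin{pf}
Let $z\in\Gamma_i$, $w\in\Gamma_j$ and $y=w/z$, so that $|y|=|d|^{j-i}$.
The contraction $\varphi_{ij}(y)$ of $\Lambda_i(z)\Lambda_j(w)$ is given in
(\ref{LL}). Each factor of its denominator is $1-q_\nu p^ly$, where either
$|p^ly|\leqq|d|$, or $|p^ly|=1$ and $\nu\neq2$. In both cases
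$|q_\nu p^ly|<1$. This proves (1).

The numbers $|q_1|,|q_3|,|q_2|^{-1}$ lie strictly between $|d|$ and $1$, so none
of them is an integer power of $|d|$. This proves (2).

Put $g(y)=\dfrac{(1-y)(1-y/q_1)}{(1-q_2y)(1-q_3y)}$. Multiplying (\ref{defh}) by
(\ref{LL}) gives
\begin{equation}\label{hphi}
h(y)\varphi_{ij}(y)=\prod_{l\geqq1}g(p^ly)g(p^l/y)\times
\begin{cases}
g(y)&(i<j),\\[1mm]
\dfrac{q_3(1-y)(1-1/y)}{(1-q_3y)(1-q_3/y)}&(i=j),\\[3mm]
g(1/y)&(i>j).
\end{cases}
\end{equation}
This is invariant under $(i,j,y)\to(j,i,1/y)$. The normally ordered product is
symmetric, so (3) follows.
\end{pf}

In \cite{KS}, $\I_n$ is the integral of $\prod_{j<k}h(z_k/z_j)\,T_1(z_1)\cdots T_1(z_n)$.
The contour is specified by requiring that $z_j=q_\nu p^lz_k$ lie inside and
$z_j=(q_\nu p^l)^{-1}z_k$ outside, for $\nu=2,3$ and $l\geqq0$.
Expand each $T_1$ into its $N$ terms. Every factor in the denominator of
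(\ref{hphi}) has the form $1-q_\nu p^ly^{\pm1}$ with $\nu=2,3$, and
$|q_\nu p^ly^{\pm1}|<1$ on $\Gamma_i\times\Gamma_j$. Thus, for each term, the
corresponding component of $\Gamma^n$ has all the poles of that term on the
required sides. So (\ref{defI}) is the integral of \cite{KS}.

\medskip
\noindent{\bf Remark.}\ After rescaling the variables, (\ref{defI}) reads
\[
\I_n=\sum_{c\in(\Z/N\Z)^n}\ \oint_{|z_j|=1}\ \prod_{j<k}h(d^{\,c_k-c_j}z_k/z_j)\,
L_{c_1}(z_1)\cdots L_{c_n}(z_n)\dz .
\]
The Dynkin automorphism $\eta$ of \cite{KS} sends $L_j(z)$ to $L_{j+1}(z)$.
Hence $\eta(\I_n)=\I_n$ is immediate, although we do not need it.

\subsection{Proof of $[\I_m,\I_n]=0$}

\begin{prop}\label{prop:theta}
Assume (\ref{domI}). Then
\begin{equation}\label{theta}
\sum_{i=0}^n\ \prod_{k\neq i}\frac1{h(z_k/z_i)}
=\sum_{i=0}^n\ \prod_{k\neq i}\frac1{h(z_i/z_k)} .
\end{equation}
\end{prop}

\begin{pf}
Take $z_0,\dots,z_n$ in general position. By (\ref{defh}),
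\[
\prod_{k=0}^n\frac1{h(z_k/w)}\,\frac{dw}w
=\prod_{k=0}^n\frac1{h(w/(q_1z_k))}\,\frac{dw}w
\]
is a differential on the elliptic curve $\C^\times/p^\Z$. Its poles are simple and
lie at $w=z_i$ and $w=q_1z_i$. Put $\kappa=1/h'(1)$. The left expression shows that
the residue at $z_i$ is $-\kappa\prod_{k\neq i}h(z_k/z_i)^{-1}$. The right one shows
that the residue at $q_1z_i$ is $\kappa\prod_{k\neq i}h(z_i/z_k)^{-1}$.
The residues add up to zero.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:local}]
Assume (\ref{domI}). By Proposition \ref{prop:O} (1) and (2), the two products can
be computed under the integral sign:
\[
\I_1\I_n=\int_{\Gamma^{n+1}}
\frac{\mathcal O_{n+1}(z_0,z_1,\dots,z_n)}{\prod_{k=1}^nh(z_k/z_0)}\dz,\qquad
\I_n\I_1=\int_{\Gamma^{n+1}}
\frac{\mathcal O_{n+1}(z_1,\dots,z_n,z_0)}{\prod_{k=1}^nh(z_0/z_k)}\dz .
\]
The denominators merely cancel factors of $\mathcal O_{n+1}$, so both integrands are
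continuous. Since $\mathcal O_{n+1}$ and $\Gamma^{n+1}$ are symmetric, we may
average over the choice of the distinguished variable $z_0$. The two averages
agree by (\ref{theta}). Thus $[\I_1,\I_n]=0$.

This relation extends to $|p|<1$ by analytic continuation, and $r\to1-r$ gives
$[\I_1,\I_n^*]=0$. The theorem now follows from Corollary \ref{cor}.
\end{pf}

\section{Nonlocal Integrals of Motion}

\subsection{Nonlocal Integrals of Motion for $W_{q,t}(\widehat{sl_N})$}

Assume $|q_1|\neq1$. Choose the sign $\ve=\pm1$ so that $Q=q_1^{\ve}$ satisfies
$|Q|<1$. For $0<x<1$, $\ve$ is the sign of ${\rm Re}\,r$. Put
\[
\rho=\ve r,\qquad\sigma=\frac sN,\qquad
(a,b)=\begin{cases}(\sigma,\,1-\sigma)&(\ve=1),\\(\sigma-1,\,-\sigma)&(\ve=-1),\end{cases}
\]
so that $a+b=\ve$. Let $\vartheta(U)=\vartheta(U_1,\dots,U_N)$ be an entire function
such that, for $t\in\Z/N\Z$,
\begin{equation}\label{vth}
\begin{split}
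\vartheta(U+\rho\,\epsilon_t)&=\vartheta(U),\\
\vartheta(U+\omega\,\epsilon_t)&=
e^{\frac{2\pi\ii}\rho\left(U_{t-1}-2U_t+U_{t+1}+\ve(\alpha_t,\mu)-\omega\right)}\vartheta(U).
\end{split}
\end{equation}
We use variables $z^{(t)}_i=x^{2u^{(t)}_i}$ $(t\in\Z/N\Z,\ 1\leqq i\leqq n)$. With
$U_t=\sum_iu^{(t)}_i$, put
\begin{gather*}
\Phi=F_1(z^{(1)}_1)\cdots F_1(z^{(1)}_n)\ \cdots\ F_N(z^{(N)}_1)\cdots F_N(z^{(N)}_n),\\[1mm]
K=\frac{\prod_{t=1}^N\prod_{i<j}[u^{(t)}_i-u^{(t)}_j]_\rho\,[u^{(t)}_j-u^{(t)}_i-\ve]_\rho}
{\prod_{t=1}^{N-1}\prod_{i,j}[u^{(t)}_i-u^{(t+1)}_j+b]_\rho\
\prod_{i,j}[u^{(1)}_i-u^{(N)}_j+a]_\rho}\ \vartheta(U).
\end{gather*}
The product $\Phi$ does not change the momentum. Its matrix elements converge when
each variable is much larger than the next, and we continue them meromorphically
in the $u^{(t)}_i$.

\begin{df}
For $|x^{2a}|<1$ and $|x^{2b}|<1$ we put
\begin{equation}\label{defG}
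\G_n=\oint_{|z^{(t)}_i|=1}K\,\Phi\dz .
\end{equation}
We extend $\G_n$ to $|Q|<1$ by analytic continuation (Appendix B), expanding
$\vartheta$ in the basis of Proposition \ref{prop:basis}.
The operator $\G_n^*$ is obtained from $\G_n$ by $r\to1-r$, which replaces $F_j$ by $E_j$.
\end{df}

The two signs for $\G_n$ and the two signs for $\G_n^*$ are the four regimes of
\cite{KS}. We add two comments on this comparison.

First, for $\G_n$ with $\ve=1$, (\ref{vth}) is the quasi-periodicity imposed in
\cite{KS}, where $\omega$ is written $r\tau$. In the other regimes the printed
conditions have misprints, such as the period $r$ in place of $r^*$ and the sign
of the momentum for $\ve=-1$. The proof of Proposition \ref{prop:W} shows that the
multiplier in (\ref{vth}) is the only one for which the integrand is
single-valued. The remaining conditions on $\vartheta$ in \cite{KS} are not needed.

Second, the unit torus satisfies the inequalities which define the contour in
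\cite{KS} exactly when $|x^{2a}|,|x^{2b}|<1$. For $\ve=-1$ this requires $|x|>1$.
When $0<x<1$, no torus satisfies those inequalities, and they prescribe on which
side of the contour the poles lie. As in \cite{FJM1}, this prescription is
realized by analytic continuation.

\begin{thm}\label{thm:nonlocal}
Let $(x,r,s)$ be generic. On every $\F_\mu$, for all $m,n\geqq1$ and whenever both
operators are defined, we have
\begin{gather*}
[\G_m,\G_n]=[\G_m^*,\G_n^*]=[\G_m,\G_n^*]=0,\\
[\I_m,\G_n]=[\I_m^*,\G_n]=[\I_m,\G_n^*]=[\I_m^*,\G_n^*]=0 .
\end{gather*}
The theta function may be chosen independently for each nonlocal integral.
\end{thm}

\subsection{The Integrand}

The following description of the solutions of (\ref{vth}) is classical.
It shows that each $\vartheta$ belongs to a family which is holomorphic in
$(x,r,\mu)$.

\begin{prop}\label{prop:basis}
A basis of the solutions of (\ref{vth}) is given by
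\[
\vartheta_C(U)=\sum_{\gamma\in C}\exp\frac{2\pi\ii}\rho
\Big(\frac\omega2(\gamma,\gamma)+\big(\gamma,\textstyle\sum_tU_t\alpha_t-\ve\mu\big)\Big),
\]
where $C$ runs over the $N$ cosets of the root lattice in the weight lattice of $sl_N$.
\end{prop}

\begin{pf}
The series converge because $|Q|<1$ implies $|e^{2\pi\ii\omega/\rho}|<1$.
They are linearly independent, and the shift $\gamma\to\gamma+\alpha_t$ gives (\ref{vth}).

Conversely, expand a solution as $\sum_{k\in\Z^N}c_k\,e^{2\pi\ii(k,U)/\rho}$.
Applying the second condition for $t=1,\dots,N$ in turn shows that $\vartheta$ has
the period $(\omega,\dots,\omega)$. Hence $c_k=0$ unless $\sum_tk_t=0$, that is,
unless $k_t=(\gamma,\alpha_t)$ for a weight $\gamma$. The second condition also
determines the coefficients at $\gamma\pm\alpha_t$ from the one at $\gamma$.
So the space of solutions has dimension at most $N$.
\end{pf}

\begin{prop}\label{prop:W}
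{\rm(1)} The product of $K$ with all the contractions in $\Phi$ is an entire function
of the $u^{(t)}_i$ times
\begin{equation}\label{W}
W=\prod_{t\in\Z/N\Z}
\frac{\prod_{i\neq j}(z^{(t)}_i/z^{(t)}_j;Q)_\infty\,(x^{2\ve}z^{(t)}_i/z^{(t)}_j;Q)_\infty}
{\prod_{i,j}(x^{2a}z^{(t+1)}_j/z^{(t)}_i;Q)_\infty\,(x^{2b}z^{(t)}_i/z^{(t+1)}_j;Q)_\infty}.
\end{equation}
{\rm(2)} In each variable $u^{(t)}_i$, $K$ has the period $r$ and $K\Phi$ has the period $\omega$.

\noindent{\rm(3)} The integral (\ref{defG}) is well defined and preserves the degree.
\end{prop}

\begin{pf}
Part (1) follows from (\ref{FF}), one pair of variables at a time.

For (2), put $v=u^{(t)}_i$. It occurs in $2n-2$ brackets of the numerator of $K$ and
in $2n$ brackets of the denominator. The total is even, so $K$ has the period $r$.
Write each of these brackets as $\pm[v-c]_\rho$. The sums of the arguments $v-c$
over the numerator and over the denominator are
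\[
2nv-2U_t+\ve(n-2i+1)\qquad\text{and}\qquad
2nv-U_{t-1}-U_{t+1}+\ve n(\delta_{t,1}-\delta_{t,N}).
\]
Put $k=n-2i+1-n(\delta_{t,1}-\delta_{t,N})$. The zero modes in $\Phi$ contribute
$z^{(t)}_i$ to the power $((\alpha_t,\mu)+r^*k)/r$. By (\ref{quasi}), the shift
$v\to v+\omega$ multiplies the ratio of brackets and this power by
\[
e^{-\frac{2\pi\ii}\rho(U_{t-1}-2U_t+U_{t+1}+\ve k-\omega)}\qquad\text{and}\qquad
e^{-\frac{2\pi\ii}\rho(\ve(\alpha_t,\mu)-\ve k)}
\]
respectively. Their product cancels the multiplier in (\ref{vth}).

By (1) and (2), the integrand of (\ref{defG}) is single-valued and regular on the
torus. The exponents coming from the zero modes add up to zero, and $K$ is
invariant under a common shift of all the $u^{(t)}_i$ by Proposition \ref{prop:basis}.
So a matrix element of $K\Phi$ from degree $D$ to degree $D'$ is homogeneous of
degree $D'-D$ in the $z^{(t)}_i$. This proves (3).
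\end{pf}

\subsection{Proof of $[\I_1,\G_n]=0$}

By linearity we may take $\vartheta=\vartheta_C$. By the identity theorem it is
enough to treat the case
\begin{equation}\label{domG}
\log x\in\mathbb R,\qquad x^\ve<1,\qquad0<{\rm Re}\,r<{\rm Re}\,\sigma<1 .
\end{equation}
For either sign $\ve$ we then have $|Q|,|x^{2a}|,|x^{2b}|<1$, so (\ref{defG}) applies.
The period $\omega$ is purely imaginary, and the unit circle is the line
${\rm Re}\,u=0$ modulo $\omega$.

Let $\Phi_{t,i}$ be the product $\Phi$ with $F_t(z^{(t)}_i)$ replaced by $A_t(z^{(t)}_i)$.
Proposition \ref{prop:screen}, the Leibniz rule and the $r$-periodicity of $K$ give
\begin{equation}\label{total}
[K\Phi,\I_1]=\sum_{t,i}\Big(K\Phi_{t,i}-K\Phi_{t,i}\big|_{u^{(t)}_i\to u^{(t)}_i+r}\Big).
\end{equation}
This is an identity of meromorphic matrix elements. Fix $t,i$, write
$v=u^{(t)}_i$ and $z=z^{(t)}_i$, and keep the other variables on the unit circle.
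The function $K\Phi_{t,i}$ contains the same fractional powers as $K\Phi$, so it has the
period $\omega$. We claim that it has no pole in the strip
\[
0\leqq{\rm Re}\,v\leqq{\rm Re}\,r .
\]
Granting this, Cauchy's theorem shows that each summand of (\ref{total}) integrates
to zero, and hence $[\G_n,\I_1]=0$.

To prove the claim, contract $L_t(x^{-r}z)$ with the other screening currents by
(\ref{FL}). Together with Proposition \ref{prop:W} (1), this shows that a matrix element
of $K\Phi_{t,i}$ is an entire function times
\begin{equation}\label{extra}
W\cdot\prod_{j\neq i}\frac{1-q_3z/z^{(t)}_j}{1-z/z^{(t)}_j}\
\prod_{j=1}^n\frac{1-x^{2\sigma-2}z/z^{(t-1)}_j}{1-x^{2\sigma-2r}z/z^{(t-1)}_j}.
\end{equation}
The factors $1-z/z^{(t)}_j$ cancel against the numerator of $W$.
For either sign $\ve$, the other factors of the denominator which contain $z$
vanish, modulo $\omega$, at
\begin{align*}
v-u^{(t+1)}_j&=\sigma+lr,\quad\sigma-1-lr,\\
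v-u^{(t-1)}_j&=-\sigma-lr,\quad1-\sigma+lr,\quad r-\sigma\qquad(l=0,1,2,\dots).
\end{align*}
By (\ref{domG}), all these points lie outside the strip, except possibly
$v=u^{(t-1)}_j+1-\sigma$. The corresponding factor cancels against
$1-x^{2\sigma-2}z/z^{(t-1)}_j$ in (\ref{extra}). This proves the claim.\hfill Q.E.D.

\subsection{Proof of the Remaining Commutation Relations}

\begin{pf}[Proof of Theorem \ref{thm:nonlocal}]
By linearity we may take all the theta functions from the basis of
Proposition \ref{prop:basis}. The operators in the theorem then preserve the degree,
and by Appendix B they are holomorphic near the given point $(x,r,s,\mu)$.
By Sections 3.3 and 4.3 and the substitution $r\to1-r$, each of them commutes with
$\I_1$. Now apply Corollary \ref{cor}.
\end{pf}

\section{Simplicity of the Spectrum}

This section uses only the definition of $\I_1$.

\subsection{The Spectrum of $\I_1$}

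\begin{thm}\label{thm:simple}
Fix $D\geqq0$. For a dense set of $(x,r,s,\mu)$, the operator $\I_1$ has pairwise
distinct eigenvalues on the degree $D$ component of $\F_\mu$.
\end{thm}

\begin{cor}\label{cor}
Let $X,Y$ be degree-preserving operators on $\F_\mu$ whose matrix elements are
continuous on an open set of $(x,r,s,\mu)$. If $[\I_1,X]=[\I_1,Y]=0$ on this set,
then $[X,Y]=0$ on this set.
\end{cor}

\begin{pf}
Fix the degree. Where $\I_1$ has distinct eigenvalues, both $X$ and $Y$ are diagonal
in its eigenbasis. So $[X,Y]$ vanishes on a dense subset, and hence everywhere by
continuity.
\end{pf}

In particular the conclusion holds at the momenta $\mu=rl-r^*k$, whether or not
the spectrum is simple there.

\subsection{Proof of the Simplicity of the Spectrum}

\begin{pf}[Proof of Theorem \ref{thm:simple}]
Put $y_j=x^{-2\mu_j}$, and define $H^j_{\pm m}$ by
$\exp(\sum_{m>0}\lambda^j_{\pm m}w^m)=\sum_{m\geqq0}H^j_{\pm m}w^m$. In degree $D$,
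\[
\I_1=\sum_{j=1}^Ny_j\sum_{m=0}^DH^j_{-m}H^j_m .
\]
By (\ref{heis}), the discriminant of the characteristic polynomial of $\I_1$ is a
rational function of $(q_1,q_3,d,y)$. It is regular at $d=0$ and homogeneous in $y$.
The quantities $q_1,q_3,d$ and the ratios $y_j/y_N$ are local coordinates on the space
of $(x,r,s,\mu)$. So it suffices to show that this rational function is not
identically zero.

Put $d=0$ and $q_3=1-\hbar$. For $m>0$, (\ref{heis}) gives
\[
\lambda^j_m=\hbar\,(q_1^m-1)\frac{\partial}{\partial\lambda^j_{-m}}+O(\hbar^2),
\qquad H^j_m=\lambda^j_m+O(\hbar^2).
\]
Therefore
\[
\I_1=\sum_jy_j+\hbar\,\mathcal D+O(\hbar^2),\qquad
\mathcal D=\sum_j\sum_{m>0}y_j(q_1^m-1)\,H^j_{-m}\frac\partial{\partial\lambda^j_{-m}} .
\]
Now $H^j_{-m}$ is $\lambda^j_{-m}$ plus products of at least two oscillators.
Hence $\mathcal D$ is triangular when the monomials are ordered by their number of
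factors. Its diagonal entry at $\prod_{j,m}(\lambda^j_{-m})^{k_{j,m}}$ is
\[
\sum_{j,m}k_{j,m}\,y_j\,(q_1^m-1).
\]
The coefficient of $y_jq_1^m$ in this polynomial is $k_{j,m}$, so different monomials
give different polynomials. Choose $y$ and $q_1\neq0$ at which their values are
distinct. Then $(\I_1-\sum_jy_j)/\hbar=\mathcal D+O(\hbar)$ has distinct eigenvalues
for small $\hbar\neq0$, and so does $\I_1$.
\end{pf}

\appendix

\section{Normal Ordering}

Let $\mathsf S=(\delta_{j,i+1})_{i,j}$ be the cyclic shift matrix. The matrix in
parentheses in (\ref{heis}) equals $(1-q_2^md^m\mathsf S)(1-d^m\mathsf S)^{-1}$.
Hence, for $m>0$,
\begin{align*}
m[f^i_m,\lambda^j_{-m}]&=(x^{r^*m}-x^{-r^*m})(x^m\delta_{j,i}-x^{-m}d^m\delta_{j,i+1}),\\
m[\lambda^j_m,f^i_{-m}]&=-(x^{r^*m}-x^{-r^*m})(x^{-m}\delta_{j,i}-x^md^{-m}\delta_{j,i+1}),\\
m[f^i_m,f^j_{-m}]&=-\frac{x^{\ve m}-x^{-\ve m}Q^m}{1-Q^m}
\big((x^m+x^{-m})\delta_{j,i}-x^{-m}d^m\delta_{j,i+1}-x^md^{-m}\delta_{j,i-1}\big).
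\end{align*}
We write $\langle XY\rangle$ for the scalar produced by normally ordering the
oscillators in $X(z_1)Y(z_2)$, and put $y=z_2/z_1$. The formulae below follow from
these commutators, (\ref{heis}) and $\exp(-\sum_{m>0}y^m/m)=1-y$.

For $1\leqq i,j\leqq N$, the contraction $\varphi_{ij}(y)=\langle\Lambda_i\Lambda_j\rangle$ is
\begin{equation}\label{LL}
\varphi_{ij}(y)=\prod_{\nu=1}^3\frac{(py/q_\nu;p)_\infty}{(pq_\nu y;p)_\infty}\times
\begin{cases}
\displaystyle\prod_{\nu=1}^3\frac{1-y/q_\nu}{1-q_\nu y}&(i<j),\\[4mm]
\dfrac{(1-y)(1-y/q_2)}{(1-q_1y)(1-q_3y)}&(i=j),\\[3mm]
1&(i>j).
\end{cases}
\end{equation}
Between the $F_j$ and the $L_k$, the nontrivial contractions are
\begin{equation}\label{FL}
\begin{aligned}
\langle F_jL_j\rangle&=\frac{1-x^{2-r}y}{1-x^ry},&\qquad
\langle L_jF_j\rangle&=\frac{1-x^{r-2}y}{1-x^{-r}y},\\
\langle F_jL_{j+1}\rangle&=\frac{1-x^{r-2}d\,y}{1-x^{-r}d\,y},&
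\langle L_{j+1}F_j\rangle&=\frac{1-x^{2-r}y/d}{1-x^ry/d}.
\end{aligned}
\end{equation}
Normal ordering also moves $S_\gamma$ to the left of $\hat\mu$. This produces the
factor $x^{-2r^*}$ in $L_jF_j$ and the factor $x^{2r^*}$ in $L_{j+1}F_j$. With these
factors, $F_j(z)L_k(w)$ and $L_k(w)F_j(z)$ are given by the same rational function of $w/z$.

Between the screening currents, the nontrivial contractions are
\begin{equation}\label{FF}
\begin{gathered}
\langle F_jF_j\rangle=(1-y)\frac{(x^{2\ve}y;Q)_\infty}{(Qx^{-2\ve}y;Q)_\infty},\\
\langle F_jF_{j+1}\rangle=\frac{(Qx^{-2b}y;Q)_\infty}{(x^{2a}y;Q)_\infty},\qquad
\langle F_{j+1}F_j\rangle=\frac{(Qx^{-2a}y;Q)_\infty}{(x^{2b}y;Q)_\infty}.
\end{gathered}
\end{equation}
For $N=2$, both $\langle F_1F_2\rangle$ and $\langle F_2F_1\rangle$ equal the product of the
last two expressions.

\section{Analytic Continuation}

The definitions in \cite{KS} presuppose that the integrals can be continued in the
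parameters. For completeness we prove this.

\begin{prop}
Let $\Omega$ be a connected complex manifold and let $f$ be holomorphic on
$(\C^\times)^M\times\Omega$. Let $m_k=c_kz_{i_k}/z_{j_k}$ with $i_k\neq j_k$, where the $c_k$
are holomorphic on $\Omega$ and $\sum_k|c_k|$ converges locally uniformly.
Suppose that the open set $\Omega_0$ where all $|c_k|<1$ is nonempty. Then
\[
J=\oint_{|z_1|=\dots=|z_M|=1}\frac{f}{\prod_k(1-m_k)}\dz
\]
extends meromorphically from $\Omega_0$ to $\Omega$. It is holomorphic wherever no
nonempty finite product of the $c_k$ equals $1$.
\end{prop}

\begin{pf}
It suffices to work on a relatively compact connected open set $\Omega'$ which meets
$\Omega_0$. Choose $R>1$ with all $|c_k|<R$ on $\Omega'$. The factors with
$|c_k|<R^{-M}$ throughout $\Omega'$ do not vanish for $1\leqq|z_i|\leqq R^M$, and we
absorb them into $f$. Finitely many factors remain, and we use induction on their
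number. Draw an arrow $i_k\to j_k$ for each of them.

If there is no oriented cycle, renumber the variables so that $i_k<j_k$ for every
arrow. On $\Omega_0\cap\Omega'$ we may deform the torus through $|z_i|=R^{\tau i}$,
$0\leqq\tau\leqq1$. On the last torus $|m_k|<1$ holds throughout $\Omega'$, so the integral
is holomorphic on $\Omega'$.

If $m_1,\dots,m_l$ form an oriented cycle, then $m_1\cdots m_l=c_1\cdots c_l$, and
\[
1-c_1\cdots c_l=\sum_{k=1}^lm_1\cdots m_{k-1}(1-m_k).
\]
So $(1-c_1\cdots c_l)J$ is a sum of integrals with one factor fewer in the denominator.
\end{pf}

We apply this to a matrix element of degree $D$ of $\I_n$ (after rescaling each $\Gamma_j$
to the unit circle) or of $\G_n$ with $\vartheta=\vartheta_C$. The denominators are given
by (\ref{hphi}) and (\ref{W}). We take for $\Omega$ the set of $(x,r,s,\mu)$ with $|p|<1$,
respectively $|Q|<1$, and with $p^m,q_1^m\neq1$ for $1\leqq m\leqq D$.
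In the coordinates $(\log x,r\log x,s\log x,\mu)$ this is a half-space with an
analytic hypersurface removed, so it is connected.

Every nonempty finite product of the $c_k$ is a Laurent monomial in $q_1,q_3,d$.
It is not the trivial monomial, because its modulus is less than $1$ on $\Omega_0$.
Hence the integrals of motion are holomorphic at every generic $(x,r,s)$ in their
domains, for all $\mu$.

\begin{thebibliography}{99}

\bibitem{AFHKSY} H.~Awata, B.~Feigin, A.~Hoshino, M.~Kanai, J.~Shiraishi and S.~Yanagida,
Notes on Ding--Iohara algebra and AGT conjecture, arXiv:1106.4088.

\bibitem{AKOS} H.~Awata, H.~Kubo, S.~Odake and J.~Shiraishi,
Quantum $W_N$ algebras and Macdonald polynomials,
{\it Commun. Math. Phys.} {\bf179} (1996), 401--416.

\bibitem{BHK} V.~Bazhanov, A.~Hibberd and S.~Khoroshkin,
Integrable structure of $W_3$ conformal field theory, quantum Boussinesq theory and
boundary affine Toda theory, {\it Nucl. Phys.} {\bf B622} (2002), 475--547.

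\bibitem{BLZ} V.~Bazhanov, S.~Lukyanov and A.~Zamolodchikov,
Integrable structure of conformal field theory, quantum KdV theory and thermodynamic
Bethe ansatz, {\it Commun. Math. Phys.} {\bf177} (1996), 381--398.

\bibitem{FF} B.~Feigin and E.~Frenkel,
Quantum $W$-algebras and elliptic algebras,
{\it Commun. Math. Phys.} {\bf178} (1996), 653--678.

\bibitem{FJM1} B.~Feigin, M.~Jimbo and E.~Mukhin,
Integrals of motion from quantum toroidal algebras,
{\it J. Phys. A} {\bf50} (2017), 464001; arXiv:1705.07984.

\bibitem{FJM2} B.~Feigin, M.~Jimbo and E.~Mukhin,
The $(\mathfrak{gl}_m,\mathfrak{gl}_n)$ duality in the quantum toroidal setting,
arXiv:1801.08433.

\bibitem{FJM3} B.~Feigin, M.~Jimbo and E.~Mukhin,
Quantum toroidal comodule algebra of type $A_{n-1}$ and integrals of motion,
{\it SIGMA} {\bf18} (2022), 051; arXiv:2112.14631.

\bibitem{FJMV} B.~Feigin, M.~Jimbo, E.~Mukhin and I.~Vilkoviskiy,
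Deformations of $W$ algebras via quantum toroidal algebras,
{\it Selecta Math.} {\bf27} (2021), Paper No.~52; arXiv:2003.04234.

\bibitem{FKSW1} B.~Feigin, T.~Kojima, J.~Shiraishi and H.~Watanabe,
The integrals of motion for the deformed Virasoro algebra, arXiv:0705.0427.

\bibitem{FKSW2} B.~Feigin, T.~Kojima, J.~Shiraishi and H.~Watanabe,
The integrals of motion for the deformed $W$-algebra $W_{q,t}(\widehat{sl_N})$,
arXiv:0705.0627.

\bibitem{FO} B.~Feigin and A.~Odesskii,
A family of elliptic algebras, {\it Internat. Math. Res. Notices} (1997), no.~11, 531--539.

\bibitem{FT} B.~Feigin and A.~Tsymbaliuk,
Bethe subalgebras of $U_q(\widehat{\mathfrak{gl}}_n)$ via shuffle algebras, arXiv:1504.01696.

\bibitem{JK1} M.~Jimbo and T.~Kojima,
Non-local integrals of motion for deformed $W$-algebras of types $A_l,D_l,E_{6,7,8}$,
arXiv:2509.23588.

\bibitem{JK2} M.~Jimbo and T.~Kojima,
Integrals of motion for the deformed $W$-algebra $W_{q,t}(D_l)$, arXiv:2611.10580.

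\bibitem{KS} T.~Kojima and J.~Shiraishi,
The integrals of motion for the deformed $W$-algebra $W_{q,t}(\widehat{sl_N})$ II:
Proof of the commutation relations,
{\it Commun. Math. Phys.} {\bf283} (2008), 795--851; arXiv:0709.2305.
Comparisons in the text refer to the arXiv version.

\bibitem{M} I.~G.~Macdonald,
{\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{R} S.~N.~M.~Ruijsenaars,
Complete integrability of relativistic Calogero--Moser systems and elliptic function
identities, {\it Commun. Math. Phys.} {\bf110} (1987), 191--213.

\end{thebibliography}

\end{document}
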